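\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}\setlist[enumerate]{nosep,label=\textnormal{(\arabic*)}}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\bt}[1]{b^{(2)}_{#1}}
\newcommand{\nov}[2]{\widehat{k[{#1}]}^{#2}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hg}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\title{Coherence of RFRS groups via leading terms}
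\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Fisher and S\'anchez-Peralta that homological coherence of a virtually RFRS group of rational cohomological dimension at most two is equivalent to the vanishing of its second $L^2$-Betti number. The structure theory of the Linnell division ring, on which the original proof rests, is replaced by one argument about leading terms, and the only substantial result quoted is L\"uck approximation. The proof also shows that a coherent virtually RFRS group has vanishing second $L^2$-Betti number whatever its dimension.
\end{abstract}

\maketitle

%%%
\section{Introduction}

\emph{Coherence} of a group means that, among its subgroups, finite generation implies finite presentability. If finite generation is only required to imply type $\FP_2(k)$, for a field $k$, one speaks of \emph{homological coherence} over $k$. Conjectures and questions of Gromov, Wise, and Jaikin-Zapirain--Linton suggest that in dimension two both properties are governed by the second $L^2$-Betti number \cite{Wis20,JZL25}. Fisher and S\'anchez-Peralta confirmed this for groups that are virtually residually finite rationally solvable (RFRS) in the sense of Agol \cite{Ago08}, and so for all finitely generated virtually special groups. The aim of this article is a simpler proof of their theorem.

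\begin{thm}[Fisher--S\'anchez-Peralta; Corollary \ref{cor:main}]\label{thm:A}
For a virtually RFRS group $G$ with $\cd_\Q(G)\leqslant 2$, the following are equivalent:
\begin{enumerate}
\item $G$ is homologically coherent over $\Q$;
\item $\bt2(G)=0$;
\item all finitely generated subgroups of $G$ are virtually free-by-cyclic;
\item $G$ is coherent.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the main theorem of \cite{FSP26} (Theorem 1.2 there). As in that paper, $G$ need not be finitely generated, and we also prove the version over an arbitrary field. The implication (2) $\Rightarrow$ (1) goes back to Jaikin-Zapirain--Linton \cite{JZL25}, the implication (2) $\Rightarrow$ (3) to Fisher \cite{Fis24}, following Kielak--Linton \cite{KL24}, and (3) $\Rightarrow$ (4) to Feighn--Handel \cite{FH99}. We quote only the last of these.

The implication (1) $\Rightarrow$ (2) is a case of the next result. It appears in \cite[Theorem 3.5]{FSP26} with $\FP_{n+1}$ in place of $\FP_n$; our argument does not need the extra degree.

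\begin{thm}[Theorem \ref{thm:vanish}]\label{thm:B}
Let $n\geqslant 2$. A virtually RFRS group whose finitely generated subgroups are all of type $\FP_n(\Q)$ has vanishing $n$th $L^2$-Betti number. In particular, $\bt2(G)=0$ for every coherent virtually RFRS group $G$.
\end{thm}

\subsection{From \texorpdfstring{$L^2$}{L2}-homology to Novikov homology}

The proof in \cite{FSP26} has two steps: coherence kills higher Novikov homology, and non-zero $L^2$-homology produces Novikov homology in a subgroup of finite index. Nearly all of the machinery lies in the second step. That step is Kielak's \cite{Kie20}, and is quoted in the simplified form due to Okun and Schreve \cite[Theorem 7.1]{OS24}. They start from the Linnell division ring, whose existence over $\Q$ is the Strong Atiyah Conjecture for $G$. Using Hughes's uniqueness theorem \cite{Hug70}, they exhaust it by iterated Malcev--Neumann crossed products, intersected over all orders, and then compare these rings across subgroups of finite index.

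We keep the two steps, but use none of these tools. We build a division ring directly out of series of operators on $k[G]$, so that its elements are visibly matrices over Novikov rings. The one thing to prove is that non-zero elements are invertible (Proposition \ref{prop:division}). Such an element acts as a fraction on a deep virtually Abelian quotient. This forces its leading terms to permute $G$, and a geometric series then inverts it. The first step also becomes shorter: we only need that Novikov cocycles vanish on Novikov cycles, and this can be checked one coefficient at a time (Lemma \ref{lem:pairing}).

\subsection{Earlier work}

The two-step strategy, and the idea of restricting Novikov homology to finitely generated subgroups of the kernel of a character, belong to \cite{FSP26}. Theorem \ref{thm:E} is a form of Kielak's theorem, extended to all fields by Jaikin-Zapirain \cite[Appendix]{JZ21}; our contribution is its proof. That proof borrows lexicographic orders along the RFRS chain, and their approximation by characters, from \cite{OS24}. Operators on series over a left-ordered group, and their monotone leading terms, were studied by Dubrovin \cite{Dub93} and Gr\"ater \cite{Gra20}. Series with finite fibres over a deep quotient occur in work of Eizenbud--Lichtman \cite{EL87}, and limits of Ore rings of quotients in \cite{JZ21}. Fisher and Linton have a recent preprint on Novikov cohomology \cite{FL26}, whose text we have not been able to consult.

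\subsection*{Organisation of the paper}

Section \ref{sec:prelims} collects standard facts about $L^2$-Betti numbers and formal series. The division ring is constructed in Section \ref{sec:ring}. Theorems \ref{thm:B} and \ref{thm:A} are proved, in that order, in Section \ref{sec:vanishing}.

%%%
\section{Preliminaries}\label{sec:prelims}

We fix a field $k$. Resolutions consist of right modules, so chains are columns, cochains are rows, and differentials are matrices acting on the left of chains. A group $G$ has type $\FP_n(k)$ if the trivial $k[G]$-module $k$ has a free resolution that is finitely generated in degrees at most $n$.

\subsection{RFRS groups and Novikov rings}

\begin{defn}
A group $G$ is \emph{RFRS} if it has finite-index normal subgroups $G=G_0\geqslant G_1\geqslant\cdots$, with trivial intersection, such that $G_{i+1}$ contains
\[
K_i=\ker\big(G_i\to \Hg_1(G_i;\Q)\big)
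\]
for each $i$. We write $A_i=G_i/K_i$ and $Q_i=G/K_i$.
\end{defn}

The property passes to subgroups. The $K_i$ form a descending chain of normal subgroups of $G$ with trivial intersection. If $G$ is finitely generated, then $A_i$ is free Abelian of finite rank.

Given a character $\chi\colon H\to\Z$, the \emph{Novikov ring} $\nov H\chi$ consists of the formal $k$-linear combinations of elements of $H$ having, for each $c$, finitely many terms with $\chi\leqslant c$. For $\chi=0$ it is $k[H]$. Otherwise its elements are the Laurent series $\sum_{i\geqslant i_0}a_it^i$ with $a_i\in k[\ker\chi]$, where $\chi(t)$ is the positive generator of $\chi(H)$.

\subsection{\texorpdfstring{$L^2$}{L2}-Betti numbers}

For $k=\Q$, let $\M_G$ be the von Neumann algebra of the RFRS group $G$. This is the only case needed for Theorems \ref{thm:A} and \ref{thm:B}. For other fields, the invariants are defined by taking $\M_G$ to be the Hughes-free division ring of $k[G]$, which exists by \cite[Corollary 1.3]{JZ21}. Put
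\[
\bt n(G;k)=\dim_{\M_G}\Hg_n(G;\M_G),\qquad \bt n(G)=\bt n(G;\Q).
\]
Dimension is additive, continuous on directed unions, and positive on non-zero submodules of free modules. For $L\leqslant G$, induction from $\M_L$ to $\M_G$ is exact and preserves dimension \cite[Chapter 6]{Luc02}. The map $k[G]\otimes_{k[L]}\M_L\to\M_G$ is injective. For von Neumann algebras this holds because distinct cosets of $L$ span orthogonal subspaces of $\ell^2(G)$, and for Hughes-free rings it is \cite[Corollary 8.3]{Gra20}.

\begin{lem}\label{lem:subgroups}
Let $G$ be RFRS.
\begin{enumerate}
\item If $\bt n(L;k)=0$ for all finitely generated $L\leqslant G$, then $\bt n(G;k)=0$.
\item If $\cd_k(G)\leqslant2$ and $\bt2(G;k)=0$, then $\bt2(L;k)=0$ for all $L\leqslant G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The module $\Hg_n(G;\M_G)$ is the direct limit of the zero-dimensional modules $\Hg_n(L;\M_L)\otimes_{\M_L}\M_G$.

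(2) The module $\Hg_2(G;\M_G)$ embeds in a free module, so it is zero. Since $\Hg_2(G;-)$ is left exact, $\Hg_2(L;\M_L)\cong\Hg_2(G;k[G]\otimes_{k[L]}\M_L)=0$.
\end{proof}

These Betti numbers depend only on the ranks of finite matrices over $k[G]$. Indeed, take a free resolution of $k$, let $I$ and $J$ range over finite sets of basis elements in degrees $n$ and $n+1$, and let $p_I$ delete the coordinates in $I$. Then
\begin{equation}\label{eq:ranks}
\bt n(G;k)=\sup_I\inf_J\big(|I|-\rk(\partial_n|_I)-\rk(\partial_{n+1}|_J)+\rk(p_I\partial_{n+1}|_J)\big),
\end{equation}
with ranks taken over $\M_G$, since the bracket is the dimension of the cycles supported on $I$ modulo those bounding a chain supported on $J$. The same formula computes Betti numbers over any division ring containing $k[G]$.

For finitely generated $G$, the ring $k[Q_j]$ is an Ore domain (see Lemma \ref{lem:ore}). We denote its division ring of fractions by $D_j$.

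\begin{thm}[Approximation]\label{thm:approx}
If $G$ is finitely generated and RFRS, then the rank over $\M_G$ of a finite matrix over $k[G]$ is the limit of the ranks of its images over $D_j$.
\end{thm}

For $k=\Q$ this is L\"uck approximation along a chain with amenable quotients \cite{Sch01}, \cite[Theorem 13.3]{Luc02}; the von Neumann rank over $Q_j$ equals the rank over $D_j$ by restriction to $A_j$ and \cite[Lemma 1.34]{Luc02}. For other fields it is \cite[Theorem 1.2]{JZ21}.

\subsection{Conical series}\label{subsec:conical}

Order $\Gamma=\Z^m$ lexicographically. For a finite set $P$ of positive elements, let $\N P$ be the monoid it generates. A subset of $\Gamma$ is \emph{$P$-conical} if it lies in $F+\N P$ for some finite $F$, and \emph{conical} if it is $P$-conical for some $P$. These are the grid-based sets of \cite{Hoe06}. Both properties are preserved by subsets, finite unions and sums.

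\begin{lem}\label{lem:cone}
Let $X\subseteq F+\N P$, with $F$ and $P$ as above.
\begin{enumerate}
\item Some homomorphism $\lambda\colon\Gamma\to\Z$ is positive on $P$. For any such $\lambda$ and any $c$, only finitely many elements of $X$ satisfy $\lambda\leqslant c$.
\item There is a finite set $F'\subseteq X$ with $X\subseteq F'+\N P$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $\lambda(\gamma)=\sum_l b^{m-l}\gamma_l$ with $b$ large; the second claim holds because $\lambda\geqslant1$ on $P$. For (2), Dickson's lemma says that for each $f\in F$ the set $\{(n_p)\in\N^P: f+\sum n_pp\in X\}$ has finitely many coordinatewise minimal elements. Let $F'$ consist of the corresponding elements of $X$.
\end{proof}

In particular, a non-empty conical set has a least element. Let $S$ be a $\Gamma$-graded ring, and consider the formal sums $x=\sum_\gamma x_\gamma$, with $x_\gamma$ of degree $\gamma$, whose support is conical. By (1) they form a ring $\widehat S$, and the conical series over a graded $S$-module form an $\widehat S$-module. Suppose that $y\in\widehat S$ has positive support. By (2) this support lies in $\N P\smallsetminus\{0\}$ for some $P$, so $y^n$ is supported in $\{\gamma\in\N P:\lambda(\gamma)\geqslant n\}$. Hence $1-y$ has the inverse $\sum_{n\geqslant0}y^n$ in $\widehat S$.

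%%%
\section{A division ring of operators}\label{sec:ring}

In this section $G$ is a finitely generated RFRS group. If $H\leqslant G$ has finite index $d$, then a transversal is a basis of $k[G]$ as a right $k[H]$-module, and left multiplication defines
\[
\rho\colon k[G]\to\End_{k[H]}(k[G])=\Mat_d(k[H]).
\]

\begin{thm}\label{thm:E}
There is a division ring $\E\supseteq k[G]$ with the following properties.
\begin{enumerate}
\item $\dim_\E\Hg_n(G;\E)=\bt n(G;k)$ for all $n$.
\item For each finite set $X\subseteq\E$ there are a subgroup $H\leqslant G$ of finite index $d$ and a character $\chi\colon H\to\Z$ such that $\rho$ extends to a homomorphism from the ring generated by $k[G]$ and $X$ to $\Mat_d\big(\nov H\chi\big)$.
\end{enumerate}
\end{thm}

\subsection{Heights}

Choose a basis of each $A_i$, and so identify $\Gamma_i=A_0\times\dots\times A_i$ with a lexicographically ordered $\Z^m$, earlier factors dominating. Choose transversals $T_i\ni1$ for $G/G_i$, and put $\alpha_i(\tau h)=hK_i\in A_i$ for $\tau\in T_i$ and $h\in G_i$. The \emph{height function} $w_i=(\alpha_0,\dots,\alpha_i)\colon G\to\Gamma_i$ satisfies
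\begin{equation}\label{eq:height}
w_i(gh)=w_i(g)+w_i(h)\qquad(g\in G,\ h\in G_i).
\end{equation}

\begin{lem}\label{lem:order}
The map $w_i$ induces an injection $Q_i\to\Gamma_i$, and the resulting total order on $Q_i$ is invariant under left multiplication.
\end{lem}
\begin{proof}
As $w_i$ vanishes on $K_i$, it descends to $Q_i$ by \eqref{eq:height}. Suppose that $h=g^{-1}g'\notin K_i$, and let $l\leqslant i$ be least with $h\notin K_l$. Then $h\in G_l$, since either $l=0$ or $h\in K_{l-1}\leqslant G_l$. Thus $w_l(g')-w_l(g)=w_l(h)\neq0$. So $w_i(g')-w_i(g)$ is non-zero, and its sign depends only on $h$.
\end{proof}

\subsection{Series of operators}

Let $S_i=\End_{k[G_i]}(k[G])$, so that $k[G]=S_0\subseteq S_1\subseteq\cdots$. Say that $x\in S_i$ has \emph{degree} $\gamma\in\Gamma_i$ if, for every $g\in G$, all terms of $x(g)$ have height $w_i(g)+\gamma$. By \eqref{eq:height}, the matrix whose only non-zero entry is $h\in G_i$, in position $(\tau',\tau)$, has degree
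\begin{equation}\label{eq:degree}
w_i(\tau')+w_i(h)-w_i(\tau).
\end{equation}
These matrices form a $k$-basis of $S_i$, which is therefore a $\Gamma_i$-graded ring.

For $j\geqslant i$, an element of degree $\gamma$ in $S_i$ is a finite sum of homogeneous elements of $S_j$ whose degrees project to $\gamma$. We can thus \emph{regrade} a series in $\widehat S_i$, term by term, as a formal sum over $\Gamma_j$. Let $R_i\subseteq\widehat S_i$ consist of the series whose regradings are conical for all $j\geqslant i$. Regrading is injective and respects sums and products, so we obtain rings $R_0\subseteq R_1\subseteq\cdots$ with $S_i\subseteq R_i$. It also preserves positivity of supports and commutes with geometric series. Hence
\begin{equation}\label{eq:unit}
1-y\text{ is a unit of }R_i\text{ whenever }y\in R_i\text{ has positive support.}
\end{equation}
For $x\in R_i$ and $g\in G$, put $x(g)=\sum_\gamma x_\gamma(g)$. This is a formal combination of elements of $G$ with finitely many terms of each $w_i$-height. These combinations determine $x$, are unchanged by regrading, and satisfy $x(gh)=x(g)h$ for $h\in G_i$.

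Write $\bar g$ for the image of $g$ in $Q_j$. Elements of $S_j$ commute with right multiplication by $K_j$, so $k[Q_j]$ is an $S_j$-module, graded by $w_j$. Its conical series form an $R_j$-module $V_j$, in which $x\bar g$ is the image of $x(g)$. The subring $k[G]$ acts on $V_j$ by left multiplication, through $k[Q_j]$. For $0\neq\xi\in V_j$, let $v(\xi)\in Q_j$ be the least element of its support.

\begin{lem}\label{lem:ore}
For $0\neq a\in k[Q_j]$, the map $\mu_a(q)=\min\{sq:s\in\supp a\}$ is strictly increasing on $Q_j$. If $0\neq\xi\in V_j$, then $a\xi\neq0$ and $v(a\xi)=\mu_a(v(\xi))$. Moreover, $k[Q_j]$ is an Ore domain, and its action on $V_j$ extends to an embedding $D_j\hookrightarrow\End_k(V_j)$.
\end{lem}
\begin{proof}
The first claim follows from left invariance of the order. Consequently, among the products $sq$ with $s\in\supp a$ and $q\in\supp\xi$, the value $\mu_a(v(\xi))$ is the least and occurs just once. This is the second claim. In particular $k[Q_j]$ is a domain. It is a finitely generated module over $k[A_j]$, hence Noetherian, hence Ore.

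The elements of $V_j$ supported on $A_j$ form a field, since each non-zero one is a monomial times a series $1-y$ with $y$ of positive support. Over this field $V_j$ is a right vector space with finite basis $T_j$. The action of $a$ is linear and injective, so it is bijective, and the last claim follows.
\end{proof}

\subsection{Inverting the leading terms}

\begin{defn}
Let $\E$ be the set of those $x\in\bigcup_iR_i$ that act on $V_j$ as an element of $D_j$ for all sufficiently large $j$. It is a ring containing $k[G]$.
\end{defn}

\begin{prop}\label{prop:division}
The ring $\E$ is a division ring.
\end{prop}
\begin{proof}
Let $0\neq x\in\E\cap R_i$. Whenever $x(g)\neq0$, let $\Omega_g$ be the finite set on which $w_i$ attains its minimum over $\supp x(g)$. We have $\Omega_{gh}=\Omega_gh$ for $h\in G_i$, so up to right translation there are only finitely many such sets. Choose $j\geqslant i$ so large that every $\Omega_g$ injects into $Q_j$ and that $x$ acts on $V_j$ as an element of $D_j$.

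If $x(g)\neq0$, then by Lemma \ref{lem:order} the finer height $w_j$ attains its minimum over $\supp x(g)$ at exactly one element $\sigma(g)$. This term cannot cancel on passing to $Q_j$, so $x\bar g\neq0$ and $v(x\bar g)=\overline{\sigma(g)}$. There is at least one such $g$, so $x$ acts on $V_j$ as $a^{-1}b$ with $a,b\in k[Q_j]$ both non-zero. This operator is injective, so $x(g)\neq0$ for \emph{every} $g\in G$. Applying $v$ to the equation $a(x\bar g)=b\bar g$ gives
\[
\mu_a\big(\overline{\sigma(g)}\big)=\mu_b(\bar g)\qquad(g\in G).
\]

We claim that $\sigma\colon G\to G$ is a bijection. By \eqref{eq:height}, $\sigma(gh)=\sigma(g)h$ for $h\in G_j$. Suppose that $\sigma(g)=\sigma(g')$. As $\mu_b$ is injective, $g'=gh$ with $h\in K_j$, and then $\sigma(g)=\sigma(g)h$ forces $h=1$. So $\sigma$ is injective. It maps each of the finitely many cosets of $G_j$ onto a coset, so it is also surjective.

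Let $c_g$ be the coefficient of $\sigma(g)$ in $x(g)$. It depends only on $gG_j$, so $\theta(g)=c_g\sigma(g)$ defines a unit $\theta$ of $S_j$. For every $g$,
\[
(x\theta^{-1})(\sigma(g))=c_g^{-1}x(g)=\sigma(g)+(\text{terms of greater $w_j$-height}).
\]
Thus $x\theta^{-1}=1-y$, where $y\in R_j$ has positive support, and $x$ is a unit of $R_j$ by \eqref{eq:unit}. For all large $l$, the element $x^{-1}$ acts on $V_l$ as the inverse of an element of $D_l$. Hence $x^{-1}\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
(1) A finite matrix $M$ over $k[G]$ of rank $r$ over $\E$ satisfies $UMU'=I_r\oplus0$ for some invertible matrices $U,U'$ over $\E$. For large $j$, the entries of $U$, $U'$ and their inverses all act on $V_j$ as elements of $D_j$, so $M$ has rank $r$ over $D_j$. Now apply Theorem \ref{thm:approx} and \eqref{eq:ranks}.

(2) Choose $j$ with $X\subseteq R_j$, a set $P\subseteq\Gamma_j$ for which all elements of $X$ have $P$-conical support, and $\lambda\colon\Gamma_j\to\Z$ positive on $P$. Put $H=G_j$ and $\chi=\lambda\circ w_j|_H$, which is a character by \eqref{eq:height}. The series with $P$-conical support form a subring of $\widehat S_j$ containing $k[G]$ and $X$. Let $\sum x_\gamma$ be such a series. By \eqref{eq:degree}, on the supports of the entries of $x_\gamma\in\Mat_d(k[H])$, the character $\chi$ differs from $\lambda(\gamma)$ by an amount bounded independently of $\gamma$. By Lemma \ref{lem:cone}(1), the sum therefore converges entrywise in $\nov H\chi$. Summation is the required homomorphism.
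\end{proof}

\begin{rem}\label{rem:signs}
Negating the chosen bases of the groups $A_i$ replaces each $w_i$ by $-w_i$, and yields a second division ring $\E^-$ alongside $\E^+=\E$. Given finite sets $X^\pm\subseteq\E^\pm$, the same $j$, $P$ and $\lambda$ can be used for both in the proof of (2). The two characters of $H$ obtained are then $\chi$ and $-\chi$. This is needed only to produce free-by-cyclic subgroups.
\end{rem}

%%%
\section{Vanishing of higher \texorpdfstring{$L^2$}{L2}-homology}\label{sec:vanishing}

If $\Lambda$ is a ring containing $k[H]$, then multiplying rows by columns defines a pairing $\Hg^n(H;\Lambda)\times\Hg_n(H;\Lambda)\to\Lambda$. It is independent of the resolution and natural for inclusions of subgroups. The following variant of \cite[Theorem 3.1]{FSP26} is where coherence enters.

\begin{lem}\label{lem:pairing}
Let $n\geqslant2$, let $\chi\colon H\to\Z$ be a character, and put $\Lambda=\nov H\chi$. If all finitely generated subgroups of $N=\ker\chi$ have type $\FP_n(k)$, then the pairing of $\Hg^n(H;\Lambda)$ with $\Hg_n(H;\Lambda)$ is zero.
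\end{lem}
\begin{proof}
If $\chi=0$, then $\Hg_n(H;\Lambda)=0$, so assume $\chi\neq0$. Let $B\leqslant N$ be finitely generated, and let $C$ be a free resolution of $k$ over $k[B]$ that is finitely generated up to degree $n$. For $q\leqslant n$, an element of $C_q\otimes_{k[B]}\Lambda$ is the same thing as a Laurent series
\[
z=\sum_{i\geqslant i_0}z_it^i,\qquad z_i\in C_q\otimes_{k[B]}k[N],
\]
and $\partial$ acts coefficientwise. If $z$ is a cycle and $q\geqslant1$, then each $z_i$ is a boundary $\partial y_i$, because $k[N]$ is free over $k[B]$. For $q=n-1$ we get $z=\partial\sum y_it^i$, so $\Hg_{n-1}(B;\Lambda)=0$. For $q=n$, a cocycle $u$ is a finite row over $\Lambda$, so $uz=\sum(u\,\partial y_i)t^i=0$. Thus the pairing in degree $n$ vanishes for $B$.

Homology commutes with directed unions of groups, so $\Hg_{n-1}(N;\Lambda)=0$. The Wang exact sequence
\[
\Hg_n(N;\Lambda)\to\Hg_n(H;\Lambda)\to\Hg_{n-1}(N;\Lambda)
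\]
shows that each class in $\Hg_n(H;\Lambda)$ comes from $N$, and hence from some $B$. The lemma follows by naturality.
\end{proof}

\begin{thm}\label{thm:vanish}
Let $G$ be RFRS and let $n\geqslant2$. If all finitely generated subgroups of $G$ have type $\FP_n(k)$, then $\bt n(G;k)=0$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:subgroups}(1) we may assume that $G$ is finitely generated. Take a free resolution of $k$ over $k[G]$ that is finitely generated up to degree $n$. If $\bt n(G;k)\neq0$, then $\Hg_n(G;\E)\neq0$ by Theorem \ref{thm:E}(1). Linear algebra over $\E$ gives a finite column $z$ and a finite row $u$ with
\[
\partial_nz=0,\qquad u\,\partial_{n+1}=0,\qquad uz=1.
\]
Apply Theorem \ref{thm:E}(2) to the set of entries of $u$ and $z$. The matrices $\rho(\partial_q)$ are the differentials of the same resolution, viewed over $k[H]$. So the first column of $\rho(z)$ is a cycle, and the first row of $\rho(u)$ is a cocycle, of $H$ with coefficients in $\nov H\chi$. Since $\rho(u)\rho(z)=I_d$, they pair to $1$. This contradicts Lemma \ref{lem:pairing}.
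\end{proof}

We now obtain the characterisation of coherence over any field, which contains \cite[Corollary 3.7]{FSP26}. For (2) $\Rightarrow$ (1) and (2) $\Rightarrow$ (3) we follow the arguments of \cite{JZL25} and \cite{Fis24} respectively, with $\E$ in place of the Linnell ring.

\begin{cor}\label{cor:main}
For a RFRS group $G$ with $\cd_k(G)\leqslant2$, the following are equivalent:
\begin{enumerate}
\item $G$ is homologically coherent over $k$;
\item $\bt2(G;k)=0$;
\item all finitely generated subgroups of $G$ are virtually free-by-cyclic;
\item $G$ is coherent.
\end{enumerate}
\end{cor}
\begin{proof}
(1) $\Rightarrow$ (2). This is Theorem \ref{thm:vanish} with $n=2$.

\smallskip

(2) $\Rightarrow$ (1). Let $L\leqslant G$ be finitely generated, let $\E$ be its division ring, and take a resolution
\[
0\to C_2\xrightarrow{\ \partial\ }k[L]^s\to k[L]\to k\to0.
\]
Here $C_2$ is a direct summand of a free module $F$. By Lemma \ref{lem:subgroups}(2) and Theorem \ref{thm:E}(1), $\partial$ embeds $C_2\otimes_{k[L]}\E$ in $\E^s$. So this subspace of $F\otimes_{k[L]}\E$ is finite-dimensional, and involves only finitely many basis elements of $F$. As $k[L]\subseteq\E$, the module $C_2$ lies in the $k[L]$-span of these elements, and is a retract of that span. Hence $L$ has type $\FP_2(k)$.

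\smallskip

(2) $\Rightarrow$ (3). Keep this notation. Write $C_2=e\,k[L]^r$ for an idempotent matrix $e$, and view $\partial$ as a matrix with $\partial e=\partial$. Over each of $\E^\pm$ the matrices $\partial$ and $e$ have the same kernel, so $\beta^\pm\partial=e$ for some matrices $\beta^\pm$ over $\E^\pm$. Apply Remark \ref{rem:signs} to their entries, obtaining $H\leqslant L$ and $\chi$. A $2$-cochain of $H$ with values in a right $\nov H{\pm\chi}$-module $Y$ is a row $f$ satisfying
\[
f=f\rho(e)=\big(f\rho(\beta^\pm)\big)\rho(\partial),
\]
so $\Hg^2(H;Y)=0$.

Let $W$ be a right module over $k[N]$, where $N=\ker\chi$. The coinduced $k[H]$-module is the sum of a $\nov H\chi$-module and a $\nov H{-\chi}$-module. This is trivial for $\chi=0$; otherwise split $\prod_{i\in\Z}Wt^i$ into series bounded below and series bounded above. Since $\Hg^2(H;-)$ is right exact, Shapiro's lemma gives $\Hg^2(N;W)=0$, and so $\cd_k(N)\leqslant1$. The group $L$ is residually left-orderable by Lemma \ref{lem:order}, so $N$ is torsion-free. A torsion-free group with $\cd_k\leqslant1$ is free \cite{Dun79}, so $H$ is free-by-cyclic.

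\smallskip

Finally, (3) $\Rightarrow$ (4) because free-by-cyclic groups, with kernel of any rank, are coherent \cite{FH99}, and (4) $\Rightarrow$ (1) is immediate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
The hypotheses pass to subgroups. The vanishing of $\bt n$, and each of the four conditions in Theorem \ref{thm:A}, holds for a group if and only if it holds for a given subgroup of finite index. Apply Corollary \ref{cor:main} and Theorem \ref{thm:vanish}, with $k=\Q$, to a RFRS subgroup of finite index.
\end{proof}

\end{document}
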